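# Pyramidal growth in all dimensions and the cone conjecture of Gubeladze and Michałek

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every convex polytope can be built from any polytope inside it by finitely many stackings of pyramids, keeping convexity throughout. Gubeladze proved this in dimensions at most 3 and conjectured that it fails in dimension 4. We also prove a lattice version: every inclusion of rational cones factors into stackings of pyramids of lattice height one. This proves the conjecture of Gubeladze and Michałek that the poset of rational cones is ordered by inclusion, which was known in dimensions at most 3.

## 1. Introduction

### 1.1. Previous results

**Polytopes.** Following Gubeladze [G1], call a pair of nonempty polytopes $P\subset Q$ a *pyramidal extension* if $\Delta=\overline{Q\setminus P}$ is a pyramid and $\Delta\cap P$ is its base. Thus $Q$ is either a pyramid over $P$ or is obtained by stacking a pyramid onto one facet of $P$. The partial order generated by these extensions is called *pyramidal growth*.

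For polytopes whose vertices have coordinates in a subfield $\mathbf k\subset\mathbb R$, Theorems A, B and C of [G1] give the following.

- Pyramidal growth is the inclusion order in dimensions at most 3.
- In dimension 4, a relaxation called *quasi-pyramidal growth* is the inclusion order. Its defect $\delta(P,Q)$, which measures the deviation from pyramidal growth, is zero.
- In all dimensions, *transfinite* pyramidal growth, which allows iterated passage to limits, is the inclusion order.

Gubeladze later conjectured that (a) pyramidal growth is not the inclusion order in dimension 4, and (b) quasi-pyramidal growth is the inclusion order, with $\delta=0$, in every dimension [G2, Conjecture 4.4].

**Rational cones.** Gubeladze and Michałek [GM] call an inclusion $C\subset D$ of pointed rational cones in $\mathbb R^d$ an *elementary extension* if
$$D\cap\mathbb Z^d=(C\cap\mathbb Z^d)+\mathbb Z_+a\quad\text{for some } a\in D\setminus C.$$
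These extensions generate the poset $\operatorname{Cones}(d)$. Their *cone conjecture* states that its order is inclusion ([GM, Conjecture 2.6], restated as [G2, Conjecture 3.1(a)]).

They proved the conjecture for $d\le3$ and proved that the poset is connected for all $d$ [GM, Theorems 3.2 and 4.1]. They left open even whether $\{0\}$ is the least element. They also asked whether either of two special kinds of extension, the *height 1* and the *Hilbert basis* extensions, generates the same poset [GM, Question 2.3].

I know of no later progress on these problems.

### 1.2. New results

**Theorem 1.** *Let $\mathbf k\subset\mathbb R$ be a subfield, and let $P\subset Q$ be nonempty polytopes of arbitrary dimensions with vertex coordinates in $\mathbf k$. Then there is a finite chain of pyramidal extensions*
$$P=P_0\subset P_1\subset\dots\subset P_s=Q$$
*of polytopes with vertex coordinates in $\mathbf k$. Moreover, $s$ can be bounded in terms of the numbers of vertices of $P$ and $Q$ alone.*

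**Theorem 2.** *Let $C\subset D$ be pointed rational cones in $\mathbb R^d$, with $d$ arbitrary. Then there are rational cones $C=C_0\subset C_1\subset\dots\subset C_s=D$, vectors $a_i\in\mathbb Z^d$ and integral linear forms $\gamma_i$ such that*
$$C_i=C_{i-1}+\mathbb R_+a_i,\qquad C_{i-1}=C_i\cap\{\gamma_i\le0\},\qquad \gamma_i(a_i)=1.$$
*These satisfy $C_i\cap\mathbb Z^d=(C_{i-1}\cap\mathbb Z^d)+\mathbb Z_+a_i$. Hence the order in $\operatorname{Cones}(d)$ is the inclusion order for every $d$.*

Theorem 1 implies Theorems A, B and C of [G1]. It disproves part (a) and proves part (b) of [G2, Conjecture 4.4]. Theorem 2 proves the cone conjecture and answers [GM, Question 2.3] affirmatively. Section 6 gives the details and answers two further questions from [G1].

### 1.3. Method

One argument proves both theorems. We project a cone along one of its rays and apply induction on dimension to the image. Lifting the resulting chain cuts the cone into simpler pieces. In each piece we place one pyramid and then rotate its lateral facets outwards, one at a time. Each rotation is another instance of the problem in the same dimension, but of smaller complexity.

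Several ingredients have precedents. Gluing chains along a hyperplane is used in the proofs of [G1, Lemma 4.1] and [GM, Theorem 3.2]. Rotating hyperplanes and applying the dimension induction to corner cones both appear in [G1, §§4, 5, 7]. The recursion in Lemma 6 is the classical Hirzebruch–Jung continued fraction algorithm. The main new ingredient is the inner induction in Proposition 7.

The proofs use only basic facts about polyhedra, such as the Minkowski–Weyl theorem. They do not rely on any result of [G1], [G2] or [GM].

## 2. Steps between cones

Throughout, **$A$ is either $\mathbb Z$ or a subfield of $\mathbb R$**, and $\mathbf k$ is its field of fractions. We write $\mathbb R_+$ and $\mathbb Z_+$ for the nonnegative reals and integers.

A *form* is a linear form on $\mathbb R^d$ with coefficients in $A$. A *cone* is a set defined by finitely many inequalities $\lambda\ge0$, where the $\lambda$ are forms. Equivalently, it is the set of nonnegative real combinations of finitely many vectors of $A^d$. Cones may contain lines and need not be full-dimensional.

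A vector $z\in A^d$ is *primitive* if some form takes the value 1 at $z$. A primitive vector is part of a basis of $A^d$. Every nonzero cone contains a primitive vector.

**Definition.** For cones $C,D$, write $C\prec D$, and call this a *step*, if there are a form $\gamma$ and a vector $a\in A^d$ with
$$\gamma(a)=1,\qquad D=C+\mathbb R_+a,\qquad C=D\cap\{\gamma\le0\}.$$
We call $(\gamma,a)$ the *data* of the step. Write $C\le D$ if a finite, possibly empty, chain of steps leads from $C$ to $D$.

Theorems 1 and 2 will follow from the next statement.

**Theorem 3.** *If $C\subset D$ are cones in $\mathbb R^d$, then $C\le D$.*

We need three lemmas.

**Lemma 4.** *Let $C\prec D$ have data $(\gamma,a)$. If $x\in D$ and $\gamma(x)\ge0$, then $x-\gamma(x)a\in C$. Consequently*
$$D\cap\{\gamma\ge0\}=(D\cap\{\gamma=0\})+\mathbb R_+a.$$

*Proof.* Write $x=c+ta$ with $c\in C$ and $t\ge0$. Since $\gamma(c)\le0$, we have $t\ge\gamma(x)$. Hence $x-\gamma(x)a=c+(t-\gamma(x))a$ lies in $D$. As $\gamma$ vanishes on this vector, it lies in $C$. The displayed equality follows. ∎

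**Lemma 5 (gluing).** *Let $D$ be a cone and $\beta$ a form. Put*
$$D^-=D\cap\{\beta\le0\},\qquad D^0=D\cap\{\beta=0\},\qquad D^+=D\cap\{\beta\ge0\}.$$
*Every chain of steps from $D^0$ to $D^+$ gives a chain of the same length from $D^-$ to $D$.*

*Proof.* Let $E$ be a cone with $D^0\subset E\subset D^+$. We first show that
$$D^-+E=D^-\cup E. \tag{1}$$
Take $x\in D^-$ and $e\in E$. If $\beta(x+e)\le0$, then $x+e\in D^-$. Otherwise $t=-\beta(x)/\beta(e)$ lies in $[0,1)$, and
$$x+e=(x+te)+(1-t)e\in D^0+E\subset E.$$
This proves (1).

Now suppose that $D^0\subset E\prec E'\subset D^+$, with data $(\gamma,a)$. Since $a\in D^+\setminus D^0$, we have $\beta(a)>0$. For $x\in D^-$ put $t=-\beta(x)/\beta(a)\ge0$. Then $x+ta\in D^0\subset E$, so $\gamma(x)+t\le0$. Thus $\gamma\le0$ on $D^-$. By (1),
$$(D^-+E')\cap\{\gamma\le0\}=D^-\cup E=D^-+E.$$
Also $D^-+E'=(D^-+E)+\mathbb R_+a$. Hence $D^-+E\prec D^-+E'$. Adding $D^-$ to every member of the given chain proves the lemma. ∎

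**Lemma 6.** *Let $z$ be primitive, let $a\in A^d$, and let $\gamma$ be a form with $\gamma(z)=0$ and $\gamma(a)=1$. Let $\ell_1,\dots,\ell_n$, with $n\ge1$, be forms with $h_j:=\ell_j(z)>0$. Number them so that $\ell_1(a)/h_1\le\ell_j(a)/h_j$ for all $j$. Then there are $r\ge1$ and primitive vectors $y_1,\dots,y_r\in Az+Aa$ such that:*

(i) *$\gamma(y_1)=1$, and $\gamma(y_i)>0$ for all $i$;*

(ii) *$\ell_j(y_i)\ge0$ and $\ell_1(y_i)<h_1$ for all $i,j$, and $\ell_1(y_r)=0$;*

(iii) *$\gamma(y_{i+1})\ell_j(y_i)-\ell_j(y_{i+1})\gamma(y_i)=h_j$ for $1\le i<r$ and all $j$;*

(iv) *$r=1$ if $A$ is a field.*

*Proof.* Choose a form $\alpha$ with $\alpha(z)=1$. Replacing it by $\alpha-\alpha(a)\gamma$, we may assume $\alpha(a)=0$. Then $\alpha,\gamma$ are the coordinates on $L=\mathbb Rz+\mathbb Ra$ in the basis $z,a$. Put
$$[x,y]=\alpha(x)\gamma(y)-\alpha(y)\gamma(x).$$
For $x,y\in L$, expansion in this basis gives
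$$\gamma(y)\ell_j(x)-\ell_j(y)\gamma(x)=h_j[x,y], \tag{2}$$
$$\frac{\ell_j(y)}{h_j}-\frac{\ell_1(y)}{h_1}=\gamma(y)\left(\frac{\ell_j(a)}{h_j}-\frac{\ell_1(a)}{h_1}\right). \tag{3}$$

Set $y_0=z$ and $y_1=a-qz$. Here $q=\ell_1(a)/h_1$ if $A$ is a field, and $q=\lfloor\ell_1(a)/h_1\rfloor$ if $A=\mathbb Z$. Then
$$\gamma(y_1)=[y_0,y_1]=1,\qquad 0\le\ell_1(y_1)<h_1.$$
Over a field we have $\ell_1(y_1)=0$, and we stop with $r=1$.

Over $\mathbb Z$, as long as $\ell_1(y_i)>0$, put
$$b_i=\left\lceil\frac{\ell_1(y_{i-1})}{\ell_1(y_i)}\right\rceil,\qquad y_{i+1}=b_iy_i-y_{i-1}.$$
By induction, $b_i\ge2$ and
$$0\le\ell_1(y_{i+1})<\ell_1(y_i),\qquad \gamma(y_{i+1})>\gamma(y_i),\qquad [y_i,y_{i+1}]=[y_{i-1},y_i]=1.$$
The nonnegative integers $\ell_1(y_i)$ strictly decrease, so the process stops at some $y_r$ with $\ell_1(y_r)=0$.

In both cases $y_i$ is primitive, because the form $[y_{i-1},\,\cdot\,]$ takes the value 1 on it. Equation (3) gives $\ell_j(y_i)\ge0$, and equation (2) gives (iii). ∎

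## 3. The main induction

**Proposition 7.** *Assume Theorem 3 in dimension $d-1$. Let $\beta$ be a form and $\Lambda$ a finite list of forms on $\mathbb R^d$, and put*
$$R=\{x:\ \beta(x)\ge0,\ \ \lambda(x)\ge0\text{ for all }\lambda\in\Lambda\}.$$
*Suppose that $R$ contains a primitive vector $z$ with $\beta(z)=0$. Then $R\cap\{\beta=0\}\le R$.*

*Proof.* Call $\lambda\in\Lambda$ *active* if $\lambda(z)>0$. The other members of $\Lambda$ vanish at $z$. Let $\ell_1,\dots,\ell_n$ be the active forms and put $h_j=\ell_j(z)$. Define the *complexity* of $(\beta,\Lambda,z)$ to be

- the number $n$, if $A$ is a field;
- the pair $(n,\ h_1+\dots+h_n)$, ordered lexicographically, if $A=\mathbb Z$.

We use induction on the complexity. The list $\Lambda$ may be redundant, and its members are not normalized in any way.

**Part 1: projection along $z$.** Put
$$K=\{\ell_1\ge0,\dots,\ell_n\ge0\},\qquad T=\{\beta\ge0,\ \lambda\ge0\text{ for all inactive }\lambda\in\Lambda\},$$
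and $T_0=T\cap\{\beta=0\}$. Then $R=K\cap T$ and $R\cap\{\beta=0\}=K\cap T_0$.

The cones $T_0\subset T$ are defined by forms vanishing at $z$. They are therefore preimages of cones in $\mathbb R^d/\mathbb Rz$, where we take coordinates from a basis of $A^d/Az\cong A^{d-1}$. Apply Theorem 3 in this quotient and take preimages. Pulling back the forms and lifting the vectors in the data, we obtain a chain
$$T_0\prec T_1\prec\dots\prec T_s=T.$$
Every $T_p$ contains $\mathbb Rz$, and the form of every step vanishes at $z$.

If $n=0$, this is the required chain. Assume $n\ge1$. It suffices to show that $K\cap T_{p-1}\le K\cap T_p$ for each $p$.

Fix $p$, and let $(\gamma,a)$ be the data of $T_{p-1}\prec T_p$. Define
$$M=\{x:\ x-\gamma(x)a\in T_p\}.$$
If $T_p$ is defined by forms $\mu$, these vanish at $z$, and $M$ is defined by the forms $\mu-\mu(a)\gamma$. Thus $M$ is defined by forms that vanish on the plane $L=\mathbb Rz+\mathbb Ra$. By Lemma 4,
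$$T_p\cap\{\gamma\ge0\}=M\cap\{\gamma\ge0\}.$$

Put $B=M\cap K\cap\{\gamma=0\}$. For $c=(c_1,\dots,c_n)\in\mathbf k^n$, define the cone
$$X(c)=M\cap\{\gamma\ge0\}\cap\{\ell_j\ge c_j\gamma\ \text{ for } j=1,\dots,n\}.$$
The parts of $K\cap T_p$ on which $\gamma\le0$, $\gamma=0$ and $\gamma\ge0$ are $K\cap T_{p-1}$, $B$ and $X(0)$, respectively. By Lemma 5 it is enough to prove
$$B\le X(0). \tag{4}$$

**Part 2: one pyramid.** Renumber the $\ell_j$ as in Lemma 6, and let $y_1,\dots,y_r\in L$ be the vectors it provides. Define $c^{(i)}\in\mathbf k^n$ by
$$c^{(i)}_j=\ell_j(y_i)/\gamma(y_i).$$
By Lemma 6(i)–(iii), comparing coordinatewise,
$$c^{(1)}\ge c^{(2)}\ge\dots\ge c^{(r)}\ge0,\qquad c^{(r)}_1=0.$$

We have $\gamma(y_1)=1$, and $M$ is invariant under translation by $L$. So $x\in X(c^{(1)})$ if and only if $\gamma(x)\ge0$ and $x-\gamma(x)y_1\in B$. Hence $X(c^{(1)})=B+\mathbb R_+y_1$, and
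$$B\prec X(c^{(1)})\quad\text{with data }(\gamma,y_1). \tag{5}$$

**Part 3: rotating the lateral facets.** We lower the parameter from $c^{(1)}$ to $0$ through the vectors
$$u^{(1)}=c^{(1)},\qquad u^{(i)}=\bigl(0,c^{(i)}_2,\dots,c^{(i)}_n\bigr)\ \ (2\le i\le r),\qquad u^{(r+1)}=0.$$
For $1\le i\le r$ we have $0\le u^{(i+1)}\le u^{(i)}\le c^{(i)}$. In view of (5), relation (4) will follow once we prove $X(u^{(i)})\le X(u^{(i+1)})$ for each such $i$.

Fix $i$. Pass from $u^{(i)}$ to $u^{(i+1)}$ by changing, one at a time, the coordinates in which they differ. Every vector $w$ that occurs, including the first and the last, satisfies
$$0\le w\le c^{(i)},\qquad w_m\in\bigl\{c^{(i)}_m,\ u^{(i+1)}_m\bigr\}\ \text{ for all }m. \tag{6}$$
(For $m=1$ and $i\ge2$, the second condition holds because $u^{(i)}_1=u^{(i+1)}_1=0$.)

Let $w,w'$ be two consecutive vectors, differing in coordinate $j$. By (6), $w_j=c^{(i)}_j>w'_j$. We must show that $X(w)\le X(w')$.

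Let $\beta'$ be a positive multiple of $w_j\gamma-\ell_j$ with coefficients in $A$. Then $\beta'(y_i)=0$ and
$$X(w)=X(w')\cap\{\beta'\le0\}.$$
Put $R'=X(w')\cap\{\beta'\ge0\}$. By Lemma 5 it suffices to prove
$$R'\cap\{\beta'=0\}\le R'. \tag{7}$$

The inequalities defining $R'$ include $w'_j\gamma\le\ell_j\le w_j\gamma$. Since $w'_j<w_j$, these imply $\gamma\ge0$. **The inequality $\gamma\ge0$ can therefore be dropped:**
$$R'=M\cap\{\beta'\ge0\}\cap\{\lambda_1\ge0,\dots,\lambda_n\ge0\}.$$
Here $\lambda_m$ is any positive multiple of $\ell_m-w'_m\gamma$ with coefficients in $A$. Let $\Lambda'$ consist of $\lambda_1,\dots,\lambda_n$ and the forms defining $M$.

The primitive vector $y_i$ lies in $R'$, because $y_i\in L\subset M$, $\beta'(y_i)=0$ and $w'\le c^{(i)}$. So $(\beta',\Lambda',y_i)$ satisfies the hypotheses of the proposition. It remains to show that, for suitable multiples $\lambda_m$, it has smaller complexity than $(\beta,\Lambda,z)$.

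**Part 4: the complexity decreases.** The forms defining $M$ vanish at $y_i$. Hence only $\lambda_1,\dots,\lambda_n$ can be active.

*Case $i=r$.* This is the only case when $A$ is a field. Since $0\le w'_1\le c^{(r)}_1=0$, the form $\lambda_1$ is a multiple of $\ell_1$, and so it vanishes at $y_r$. There are at most $n-1$ active forms.

*Case $i<r$.* Here $A=\mathbb Z$. By (6), each index $m$ falls under one of the following possibilities.

- $w'_m=c^{(i)}_m$. Then $\lambda_m(y_i)=0<h_m$.
- $m=1$ and $w'_1=0$. Take $\lambda_1=\ell_1$. By Lemma 6(ii), $\lambda_1(y_i)<h_1$.
- $m\ge2$ and $w'_m=c^{(i+1)}_m$. Take $\lambda_m=\gamma(y_{i+1})\ell_m-\ell_m(y_{i+1})\gamma$, which has integer coefficients. By Lemma 6(iii), $\lambda_m(y_i)=h_m$.

Thus there are at most $n$ active forms, and the sum of their values at $y_i$ is strictly less than $h_1+\dots+h_n$.

In both cases the complexity has decreased, so the induction hypothesis gives (7). ∎

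**Proof of Theorem 3.** We use induction on $d$, the case $d=0$ being trivial. For $d\ge1$, Proposition 7 and Lemma 5 give the following statement.

> $(*)$ If $E$ is a cone and $\beta$ is a form with $E\cap\{\beta=0\}\ne\{0\}$, then $E\cap\{\beta\le0\}\le E$.

We show that the conclusion also holds when $E\cap\{\beta=0\}=\{0\}$. By Lemma 5 it suffices to prove $\{0\}\le R$, where $R=E\cap\{\beta\ge0\}$. We may assume $R\ne\{0\}$. Choose a primitive $z\in R$. Then $\beta(z)>0$, so $R\cap\mathbb Rz=\mathbb R_+z$. Since $z$ is primitive, $\{0\}\prec\mathbb R_+z$.

The line $\mathbb Rz$ is an intersection of $2(d-1)$ half-spaces defined by forms vanishing at $z$. Intersect $R$ with these one after another. Statement $(*)$ applies to each cut, because $z$ lies both in the current cone and in the cutting hyperplane. Hence $\mathbb R_+z\le R$, and so $\{0\}\le R$.

Thus $E\cap\{\beta\le0\}\le E$ for all $E$ and $\beta$. A cone $C\subset D$ is obtained from $D$ by imposing the defining inequalities of $C$ one at a time. Therefore $C\le D$. ∎

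## 4. A uniform bound over fields

**Proposition 8.** *There is a finite number $f_d(m)$ with the following property. If $A$ is any subfield of $\mathbb R$ and $C\subset D$ are cones in $\mathbb R^d$, each defined by at most $m$ inequalities, then some chain of at most $f_d(m)$ steps leads from $C$ to $D$.*

*Proof.* Let $f_d(m)$ be the supremum of the minimal chain lengths in this situation. Let $g_d(n,m)$ be the corresponding supremum in Proposition 7, over all fields and all triples with $|\Lambda|\le m$ and at most $n$ active forms. We have $f_0=0$. Assume that $f_{d-1}$ takes finite values, and put $\sigma=f_{d-1}(m+2)$.

In Part 1 of the proof of Proposition 7 we can take $s\le\sigma$. In particular $g_d(0,m)\le\sigma$. Each $T_p$ is obtained from $T$ by imposing at most $\sigma$ further inequalities, and $M$ is defined by the same number of forms as $T_p$. Hence $|\Lambda'|\le m+\sigma+1$.

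Over a field $r=1$. So the proof of (4) uses one step and at most $n$ instances of (7), each with at most $n-1$ active forms. Since gluing preserves length,
$$g_d(n,m)\le\sigma\bigl(1+n\,g_d(n-1,\,m+\sigma+1)\bigr).$$
By induction on $n$, all values of $g_d$ are finite.

The proof of Theorem 3 imposes at most $m$ inequalities on $D$. Each requires at most one separate step and at most $2d$ applications of Proposition 7, with $|\Lambda|\le2m+2d$. Thus
$$f_d(m)\le m\bigl(1+2d\,g_d(2m+2d,\,2m+2d)\bigr)<\infty.\qquad∎$$

We make no claim that this bound is efficient. Over $\mathbb Z$ no such bound exists; see the end of Section 5.

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Place $P\subset Q$ in some $\mathbb R^N$. For a polytope $S$ write $\widehat S=\mathbb R_+(S\times\{1\})\subset\mathbb R^{N+1}$. Apply Theorem 3 with $A=\mathbf k$ to $\widehat P\subset\widehat Q$.

Every cone of the chain lies between $\widehat P$ and $\widehat Q$, so its nonzero generators have positive last coordinate. It therefore equals $\widehat S$ for a nonempty polytope $S$ with vertex coordinates in $\mathbf k$.

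Consider a step $\widehat S\prec\widehat{S'}$ with data $(\gamma,a)$. Write $a$ as a positive multiple of $(v,1)$ and put $\varphi(x)=\gamma(x,1)$. Then
$$S'=\operatorname{conv}(S,v),\qquad S=S'\cap\{\varphi\le0\},\qquad \varphi(v)>0.$$
The polytope $F=S'\cap\{\varphi=0\}$ is nonempty, since it meets every segment from $S$ to $v$. By Lemma 4,
$$\overline{S'\setminus S}=S'\cap\{\varphi\ge0\}=\operatorname{conv}(F,v).$$
As $v$ is not in the affine hull of $F$, this is a pyramid with base $F$. Its intersection with $S$ is $F$. So $S\subset S'$ is a pyramidal extension.

For the bound, suppose that $P$ and $Q$ have at most $t$ vertices each. Work in the linear span of $\widehat Q$, with a basis chosen among the vectors $(x,1)$, where $x$ is a vertex of $Q$. This space has dimension at most $t$. In it, each of $\widehat P$ and $\widehat Q$ is defined by at most $2^t+2t$ inequalities over $\mathbf k$. Now apply Proposition 8. ∎

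**Proof of Theorem 2.** Apply Theorem 3 with $A=\mathbb Z$. All cones of the chain are pointed, because they lie in $D$.

Let $x\in C_i\cap\mathbb Z^d$. If $\gamma_i(x)\le0$, then $x\in C_{i-1}$. Otherwise $\gamma_i(x)$ is a positive integer, and Lemma 4 gives $x-\gamma_i(x)a_i\in C_{i-1}\cap\mathbb Z^d$. Hence
$$C_i\cap\mathbb Z^d=(C_{i-1}\cap\mathbb Z^d)+\mathbb Z_+a_i. \tag{8}$$
So every step is an elementary extension. ∎

Let $\operatorname{Hilb}(D)$ denote the Hilbert basis of $D$, that is, the set of indecomposable elements of $D\cap\mathbb Z^d$. By (8), every element of $\operatorname{Hilb}(D)\setminus C$ occurs among the $a_i$. For $C=\mathbb R_+(1,0)$ and $D=C+\mathbb R_+(1,t)$, with $t$ a positive integer, every chain therefore has at least $t$ steps. Thus Proposition 8 fails over $\mathbb Z$.

## 6. Consequences

**Quasi-pyramidal and transfinite growth.** By their definitions, both orders lie between pyramidal growth and inclusion. By Theorem 1, all four orders coincide in every dimension. For a pyramidal chain one may take $P_i'=P_{i-1}$ throughout [G1, Definition 1.2]. The sum defining the defect is then empty, so $\delta(P,Q)=0$. Hence [G2, Conjecture 4.4(a)] is false and [G2, Conjecture 4.4(b)] is true.

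**Rationality.** It is asked in [G1, §1] whether every polytope grown pyramidally from a rational polytope is combinatorially equivalent to a rational polytope. The answer is no. There are 4-polytopes with no rational realization [RG]. Each such polytope in $\mathbb R^4$ contains a rational 4-simplex, and by Theorem 1 it can be grown from that simplex.

**Exhausting the ball.** It is also asked in [G1, §1] whether the open unit ball is the union of a pyramidally growing sequence that starts at the origin. The answer is yes. More generally, let $U\subset\mathbb R^d$ be open and convex, and let $P_0\subset U$ be a nonempty polytope. Enumerate $U\cap\mathbb Q^d$ as $q_1,q_2,\dots$. The polytopes $\operatorname{conv}(P_0,q_1,\dots,q_i)$ exhaust $U$, and Theorem 1 joins each to the next.

**Height 1 and Hilbert basis extensions.** Let $C\prec D$ be a step between pointed cones over $\mathbb Z$, with data $(\gamma,a)$. The vector $a$ is primitive. It spans an extremal ray of $D$, since $D=C+\mathbb R_+a\ne C$. By (8), $\operatorname{Hilb}(D)\setminus\{a\}\subset C$. This is the definition of a *Hilbert basis extension* in [GM].

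If $\gamma$ vanishes on $C$, then $C$ is a facet of $D$ and $a$ has lattice height one over it. Such a dimension-raising step is called a *unimodular extension* in [GM].

Otherwise $\gamma$ takes both signs on $D$. Then $C$ and $D$ have the same linear span, and $D\cap\{\gamma=0\}$ is a facet of $C$ with lattice height function $-\gamma$. Every other facet inequality of $C$ is valid on $D$, and hence at $a$. So exactly one facet of $C$ is visible from $a$, and $a$ has height $-1$ over it. This is a *height 1 extension* in the sense of [GM], within the span of $D$.

Thus Hilbert basis extensions generate the inclusion order. So do height 1 extensions, with unimodular extensions as their dimension-raising case, even if only one facet is allowed to be visible. This answers [GM, Question 2.3].

**Topology.** The cone $\{0\}$ is the least element of $\operatorname{Cones}(d)$, so the order complex of this poset is contractible. The conclusions of [GM, Theorem 5.1], which assumes the cone conjecture, now hold without that assumption.
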